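\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\IC}{\mathbf C}
\newcommand{\IR}{\mathbf R}
\newcommand{\IQ}{\mathbf Q}
\newcommand{\IZ}{\mathbf Z}
\newcommand{\IP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\kb}{\bar k}
\newcommand{\Fb}{\bar F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
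\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title[On the elementary obstruction]{On the elementary obstruction for products,
Weil restrictions and open subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the vanishing of the elementary obstruction is preserved neither by
products nor by Weil restriction, and that it cannot be tested on the units of open
subsets. This answers questions of Wouters and of Wittenberg. We also show that Weil
restriction does preserve it over $p$-adic fields, and over number fields when the
Picard variety has finite Tate--Shafarevich group.
\end{abstract}

\maketitle

\section*{Introduction}

If a smooth variety $X$ over a field $k$ has a zero-cycle of degree one, then the
Galois module $\kb^*$ is a direct factor of $\kb(X)^*$. The class $\ob(X)$ which
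measures the failure of this splitting is the \emph{elementary obstruction} of
Colliot-Th\'el\`ene and Sansuc~\cite{CTS}. It is one of the few obstructions to
rational points that make sense over any field. For a projective variety with
finitely generated geometric Picard group, it is the obstruction to the existence of
a universal torsor. Its meaning is less clear when the Albanese variety is non-zero:
it vanishes, for instance, for the cubic $x^3+ty^3+t^2z^3=0$ over $\IC((t))$, which
has no zero-cycle of degree one (see~\cite[\S2 and Theorem 3.4.1]{Wit}).

All ground fields will be perfect. A ``variety'' is a smooth, geometrically integral,
quasi-projective scheme over such a field.

Rational points are compatible with products and with Weil restriction.
Wouters~\cite[Question 3]{Wou} asked whether the elementary obstruction is compatible
with Weil restriction, and related this to its behaviour on products. Both
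compatibilities fail.

\begin{theo}
For every $n\geq 2$ there are projective curves $X$ and $Y$ of genus one over
$\IC((s))((t))$ such that $\ob(X)=\ob(Y)=0$, while the order of $\ob(X\times Y)$ is
divisible by $n$.
\end{theo}

\begin{theo}
There is a projective surface $S$ over $\IC((s))((t))$ with $\ob(S)=0$ whose Weil
restriction to $\IR((s))((t))$ has non-zero elementary obstruction.
\end{theo}

Over the usual fields of arithmetic the answer is positive, with no condition on the
geometric Picard group.

\begin{theo}
Let $k'/k$ be a finite extension of $p$-adic fields or of number fields, and let $X$
be a projective variety over $k'$. In the second case, assume that the Picard variety
of $X$ has finite Tate--Shafarevich group. Then $\ob(R_{k'/k}X)=0$ if and only if
$\ob(X)=0$.
\end{theo}

The group $\kb(X)^*$ is the union of the groups of units $\kb[U]^*$ of the dense open
subsets $U$ of $X$. Wittenberg~\cite[Remark 2.6]{Wit} recorded as an open question
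whether $\ob(X)$ vanishes as soon as $\kb^*$ is a direct factor of each of them. It
need not.

\begin{theo}
There are a countable field $F$ of characteristic zero and a projective curve $X$ of
genus one over $F$ such that $\ob(X)\neq0$, although $\Fb^*$ is a direct factor of
the Galois module $\Fb[U]^*$ for every dense open subset $U$ of $X$.
\end{theo}

Wouters proved that $\ob(R_{k'/k}X)=0$ implies $\ob(X)=0$. He obtained the converse,
and the corresponding statement for products, under hypotheses on the Picard
groups~\cite[Theorem 4, Proposition 10, Theorem 13]{Wou}. Over local fields and
number fields the elementary obstruction was studied by Borovoi, Colliot-Th\'el\`ene
and Skorobogatov~\cite{BCS}, and by Wittenberg~\cite{Wit}, whose comparison with
Albanese torsors is essential to our third theorem. The parallel problem of Weil
restriction for the Brauer--Manin obstruction and its \'etale refinement is the
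subject of~\cite{CL,CH,Zha}.

A line bundle on a product differs from an external tensor product by a
correspondence between the Albanese varieties of the factors. This is recalled in
Section~\ref{sec:alb}. In Section~\ref{sec:prod} we use such a correspondence to
produce an obstruction out of the Weil pairing, which gives the first two theorems.
In Section~\ref{sec:period} we show that correspondences do no harm when the Albanese
torsors have rational points, and deduce the third. The last theorem is proved in
Section~\ref{sec:units}.

\section{The elementary obstruction}

\subsection{}
Let $X$ be a variety over $k$. Let $\kb$ be an algebraic closure of $k$, and put
$\Gamma=\Gal(\kb/k)$ and $\bar X=X_{\kb}$. By definition $\ob(X)$ is the class of the
extension of discrete $\Gamma$-modules
\[
1\to\kb^*\to\kb(X)^*\to\kb(X)^*/\kb^*\to1 .
\]
Thus $m\ob(X)=0$ if and only if the $m$-th power map of $\kb^*$ extends to a
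$\Gamma$-equivariant homomorphism $\kb(X)^*\to\kb^*$. For $m=1$ we call such a
homomorphism a \emph{retraction}. Restricting the homomorphism to a subfield, or the
Galois action to an open subgroup, gives the following.

\begin{lemma}\label{lem:easy}
Suppose that $\ob(X)=0$. Then $\ob(Y)=0$ for every variety $Y$ dominated by $X$, and
$\ob(X_{k'})=0$ for every finite extension $k'/k$.
\end{lemma}

In particular, if $X$ is a variety over a finite extension $k'$ of $k$ and
$\ob(R_{k'/k}X)=0$, then $\ob(X)=0$, because $(R_{k'/k}X)_{k'}$ dominates $X$.

\subsection{}\label{sub:W}
Let $U$ be a dense open subset of $X$. The group $\kb[U]^*/\kb^*$ is free of finite
rank. The homomorphisms $\kb[U]^*\to\kb^*$ which are the identity on $\kb^*$ are the
$\kb$-points of a torsor $W(U)$ under the dual $k$-torus, and evaluation of units
defines a morphism $U\to W(U)$ (see~\cite[Lemma 2.4.4]{Sko}). The torsor $W(U)$ has a
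$k$-point if and only if $\kb^*$ is a direct factor of the $\Gamma$-module
$\kb[U]^*$.

We use this only when $X$ is a projective curve. Then $\kb[U]^*/\kb^*$ is the group
of principal divisors supported outside $U$. This group does not change when $\kb$ is
enlarged, so $W(U_K)=W(U)_K$ for every extension $K/k$.

\section{Albanese varieties and line bundles}\label{sec:alb}

\subsection{}
In this section the ground field is $\kb$. Let $V$ be a variety. We write
$\alpha\colon V\to A$ for the universal morphism to an abelian variety, normalised by
a base point. The abelian variety $A$ is a birational invariant of $V$, and its
formation commutes with products. Let $\cP$ be the Poincar\'e bundle on
$A^\vee\times A$.

The next statement is classical for smooth projective varieties. For normal ones,
see~\cite[Proposition 3.2 and \S3.4]{BGS} for (i), and~\cite[proof of Theorem 5.1
and Remark 5.3]{BGS} for (ii).

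\begin{prop}\label{prop:pic}
\begin{enumerate}
\item[(i)] Let $X$ be a normal projective compactification of $V$. The classes of
Weil divisors on $X$ which are algebraically equivalent to zero come from
$\Pic^0(A)$, and the quotient of the class group by these classes is finitely
generated.
\item[(ii)] For two varieties $V_1$ and $V_2$, the group $\Pic(V_1\times V_2)$ is
generated by $\Pic(V_1)$, $\Pic(V_2)$ and the inverse images under
$\alpha_1\times\alpha_2$ of the bundles $\cB_\varphi=(\varphi\times\id)^*\cP$ on
$A_1\times A_2$, where $\varphi\in\Hom(A_1,A_2^\vee)$.
\end{enumerate}
\end{prop}

\subsection{}\label{sub:gen}
Call $V$ \emph{small} if $\alpha^*\colon\Pic^0(A)\to\Pic(V)$ is surjective. By (i),
every variety becomes small after removing finitely many suitable divisors, and a
dense open subset of a small variety is small.

The class of $\cB_\varphi$ is additive in $\varphi$. By (ii) and induction, the
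Picard group of a finite product $\prod V_i$ is therefore generated by bundles coming
from one factor, and by bundles $\cB_\varphi$ coming from two factors.

Recall also that $\cP$, and hence $\cB_\varphi$, is a biextension by $\Gm$ once its
zero section is removed~\cite[VII, 2.9]{SGA7}. This means that its restrictions to
the fibres $A_1\times\{a_2\}$ and $\{a_1\}\times A_2$ are commutative group
extensions by $\Gm$, and that these two partial group laws commute with each other.

\subsection{}\label{sub:R}
Let $V\to\Alb^1_V$ be the universal morphism to a torsor under a semi-abelian
variety (see~\cite[\S2]{Wit}). A zero-cycle of degree one on $V$ has a sum in
$\Alb^1_V(\kb)$, and every point of $\Alb^1_V(\kb)$ is such a sum. Let $N(V)$ be the
group of zero-cycles of degree zero whose image under every morphism from $V$ to a
semi-abelian variety has sum zero. Two cycles of degree one have the same sum in
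$\Alb^1_V$ exactly when their difference lies in $N(V)$.

For a line bundle $L$ on $V$ and a zero-cycle $z=\sum n_x x$, we denote by $L(z)$ the
line $\bigotimes L_x^{\otimes n_x}$.

\begin{lemma}\label{lem:triv}
Suppose that $V$ is small. For every line bundle $L$ on $V$ and every $b\in N(V)$,
the line $L(b)$ has a canonical basis $e(L,b)$. These bases are compatible with
isomorphisms and tensor products of line bundles, and with sums of cycles.
\end{lemma}

\begin{proof}
Let $L^\times$ be the complement of the zero section. By a \emph{presentation} of $L$
we mean a semi-abelian variety $G$, an embedding $\Gm\subset G$, and a
$\Gm$-equivariant morphism $g\colon L^\times\to G$. Presentations exist, because
$L\simeq\alpha^*M$ for some $M\in\Pic^0(A)$, and $M^\times$ is a group extension of
$A$ by $\Gm$.

Write $b=\sum n_xx$ and lift each $x$ to $\tilde x\in L^\times$. The morphism $g$
induces a morphism $V\to G/\Gm$, so the element $\lambda=\sum n_xg(\tilde x)$ of $G$
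lies in $\kb^*$. We set
\[
e(L,b)=\lambda^{-1}\bigotimes\tilde x^{\otimes n_x}.
\]
This is independent of the lifts. If $g'\colon L^\times\to G'$ is another
presentation, then $(g,g')$ induces a morphism from $V$ to the quotient of
$G\times G'$ by the diagonal $\Gm$. The image of $b$ has sum zero in this quotient,
so $\lambda=\lambda'$. Thus $e(L,b)$ does not depend on the presentation.

Compatibility with isomorphisms and with sums is clear. Presentations of $L$ and $L'$
in $G$ and $G'$ give a presentation of $L\otimes L'$ in the quotient of $G\times G'$
by the antidiagonal $\Gm$. This gives compatibility with tensor products.
\end{proof}

\section{The elementary obstruction of a product}\label{sec:prod}

We begin with the case where there are no correspondences. It is contained
in~\cite[Theorem 4]{Wou}.

\begin{prop}\label{prop:indep}
Let $X$ and $Y$ be projective varieties over $k$ with $\ob(X)=\ob(Y)=0$. If there is
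no non-zero homomorphism between the Albanese varieties of $\bar X$ and $\bar Y$,
then $\ob(X\times Y)=0$.
\end{prop}

\begin{proof}
Retractions for $X$ and $Y$ define an equivariant homomorphism to $\kb^*$ on the
subgroup $H=\kb(X)^*\,\kb(Y)^*$ of $\kb(X\times Y)^*$. Let $\Pi$ be the permutation
module on the prime divisors of $\bar X\times\bar Y$ which dominate both factors. By
Proposition~\ref{prop:pic}\,(ii), the divisor map $\kb(X\times Y)^*\to\Pi$ is
surjective. Its kernel is $H$: if $D_1\times\bar Y+\bar X\times D_2$ is principal,
restriction to general fibres shows that $D_1$ and $D_2$ are principal. Finally
$\Ext^1_\Gamma(\Pi,\kb^*)=0$ by Hilbert's Theorem~90, so our homomorphism extends to
a retraction.
\end{proof}

\subsection{}\label{sub:field}
For the rest of this section, $k=\IC((s))((t))$. Then
\[
\kb=\bigcup_m\IC((s^{1/m}))((t^{1/m})).
\]
The group $\Gamma\simeq\hat\IZ^2$ is topologically generated by the automorphisms
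$\sigma_s$ and $\sigma_t$ which multiply $s^at^b$ by $e^{2\pi ia}$ and by
$e^{2\pi ib}$ respectively. The leading term of a series gives a decomposition of
$\Gamma$-modules
\[
\kb^*=M\times M_1,\qquad M=\{cs^at^b\mid c\in\IC^*,\ a,b\in\IQ\},
\]
where $M_1$ is the group of series with leading term $1$. The group $M_1$ is uniquely
divisible. Discrete representations of a profinite group over $\IQ$ are semisimple,
so $M_1$ is an injective discrete $\Gamma$-module.

Let $E$ be a complex elliptic curve, $P\in E(\IC)$ a point of order $n$, and $u$ one
of the two variables $s,t$. We let $\sigma_u$ act on $\IC(E)$ by
$f(x)\mapsto f(x+P)$, and we let the other generator act trivially. Together with the
natural action on $\kb$, this is a descent datum on $E_{\kb}$. It defines a
projective curve $X(E,P,u)$ of genus one over $k$.

\begin{prop}\label{prop:twist}
The elementary obstruction of $X=X(E,P,u)$ vanishes.
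\end{prop}

\begin{proof}
Write $E=\IC/\Lambda$. We can represent $P$ by $\omega/n$ with $\omega$ primitive in
$\Lambda$. The coordinate $z=\exp(2\pi ix/\omega)$ presents $E$ as a quotient of
$\IC^*$, on which translation by $P$ becomes $z\mapsto\zeta z$ with
$\zeta=e^{2\pi i/n}$.

A function $g\in\IC(E)^*$ has no zero or pole on the annulus $1<|z|<1+\delta$ when
$\delta$ is small. There it can be written uniquely as
\[
g(z)=c(g)\,z^{w(g)}\exp\Bigl(\sum_{j\neq0}a_jz^j\Bigr),
\qquad c(g)\in\IC^*,\quad w(g)\in\IZ .
\]
The maps $c$ and $w$ are independent of $\delta$ and are homomorphisms. Replacing $z$
by $\zeta z$ gives
\begin{equation}\label{eq:cw}
w(\sigma_ug)=w(g),\qquad c(\sigma_ug)=\zeta^{w(g)}c(g).
\end{equation}

Now $\kb(X)=\kb(E)$ is a subfield of $\bigcup_m\IC(E)((s^{1/m}))((t^{1/m}))$. An
element $f\in\kb(X)^*$ therefore has a leading term $gs^at^b$, with $g\in\IC(E)^*$.
Put
\[
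\rho(f)=c(g)\,u^{w(g)/n}\,s^at^b\in M .
\]
This is a homomorphism which extends the projection $\kb^*\to M$. By~\eqref{eq:cw} it
commutes with $\sigma_u$, and it clearly commutes with the other generator. It is
therefore $\Gamma$-equivariant. Since $M_1$ is injective, the projection
$\kb^*\to M_1$ also extends to an equivariant homomorphism $\rho_1$ on $\kb(X)^*$.
The product $\rho\rho_1$ is a retraction.
\end{proof}

\begin{theorem}\label{theo:prod}
Let $P,Q$ be a basis of $E[n]$, and put $X=X(E,P,s)$ and $Y=X(E,Q,t)$. Then
$\ob(X)=\ob(Y)=0$, and $m\ob(X\times Y)=0$ only if $n$ divides $m$.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:twist}. For the second, use the addition
map $E\times E\to E$ to regard $\IC(E)$ as a subfield of $\kb(X\times Y)$. On this
subfield $\sigma_s$ and $\sigma_t$ act as the translations by $P$ and by $Q$.

Choose $f,g\in\IC(E)^*$ with
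\[
\dv f=n(-P)-n(0),\qquad \dv g=n(-Q)-n(0).
\]
The three functions
\[
\prod_{j=0}^{n-1}\sigma_s^jf,\qquad \prod_{j=0}^{n-1}\sigma_t^jg,\qquad
\varepsilon=\frac{\sigma_sg}{g}\cdot\frac{f}{\sigma_tf}
\]
have trivial divisor, so they lie in $\IC^*$. The last one is the usual expression of
the Weil pairing $e_n(P,Q)^{\pm1}$ as a commutator in the theta group of the divisor
$n(0)$ (see~\cite[\S23]{Mum}). It is thus a primitive $n$-th root of unity.

Let $r\colon\kb(X\times Y)^*\to\kb^*$ be an equivariant homomorphism inducing the
$m$-th power map on $\kb^*$. Conjugate elements of $\kb^*$ have the same leading
exponents. Applying $r$ to the first two functions, we find that the leading
exponents of $r(f)$ and $r(g)$ are zero. Their leading terms are then constants,
which are fixed by $\Gamma$. Hence
\[
\varepsilon^m=\frac{\sigma_sr(g)}{r(g)}\cdot\frac{r(f)}{\sigma_tr(f)}
\]
has leading term $1$. So $\varepsilon^m=1$, and $n$ divides $m$.
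\end{proof}

\begin{cor}\label{cor:weil}
Let $k_0=\IR((s))((t))$. There is a projective surface $S$ over $k$ such that
$\ob(S)=0$ and $\ob(R_{k/k_0}S)\neq0$.
\end{cor}

\begin{proof}
Choose $\tau$ in the upper half-plane such that $\tau$ and $\bar\tau$ are
algebraically independent over $\IQ$. The curve $E=\IC/(\IZ+\IZ\tau)$ is not
isogenous to its complex conjugate $E^c$. Take $X$ and $Y$ as in
Theorem~\ref{theo:prod}, with $n\geq2$, and let $X^c$ and $Y^c$ be their conjugates
under the non-trivial automorphism of $k/k_0$.

Set $S=X\times Y^c$. The curve $Y^c$ is a form of $E^c$, and $\ob(Y^c)=0$ by
transport of structure. Proposition~\ref{prop:indep} gives $\ob(S)=0$. On the other
hand
\[
(R_{k/k_0}S)_k=X\times Y^c\times X^c\times Y
\]
dominates $X\times Y$. By Lemma~\ref{lem:easy}, $\ob(R_{k/k_0}S)\neq0$.
\end{proof}

\begin{rem}
Torsors under constant abelian varieties over iterated Laurent series fields are a
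classical source of examples in the period--index problem, going back to Lang and
Tate~\cite{LT}.

The theorem also shows that $\ob(X_{k(Y)})\neq0$ when $n\geq2$. Indeed, a retraction
over $k(Y)$ would restrict to an equivariant homomorphism
$\kb(X\times Y)^*\to\kb(Y)^*$, which we could compose with a retraction for $Y$. So
the vanishing of $\ob$ is not stable under extension of the ground field
(compare~\cite[Question 3.1]{Wit}). We understand that this last fact was already
known from an unpublished example of Wittenberg over $\IC((t))$.
\end{rem}

\section{Varieties of generic period one}\label{sec:period}

\subsection{}
The field $k$ is again an arbitrary perfect field. For a variety $V$ over $k$, the
torsor of~\S\ref{sub:R} descends to a $k$-torsor $\Alb^1_V$. A variety $X$ has
\emph{generic period one} if $\Alb^1_V$ has a rational point for every dense open
subset $V$ of $X$. Wittenberg proved that a projective variety of generic period one
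has vanishing elementary obstruction~\cite[Theorem 2.2]{Wit}, and he interpreted the
points of $\Alb^1_V$ in terms of the Picard functor~\cite[\S4]{Wit}. We show that the
same hypothesis controls Weil restrictions.

\begin{theorem}\label{theo:period}
Let $k'/k$ be a finite extension and $X$ a variety over $k'$ of generic period one.
Then $\ob(R_{k'/k}X)=0$.
\end{theorem}

\begin{proof}
Choose a dense open subset $V$ of $X$ which is small over $\kb$, and a point
$a\in\Alb^1_V(k')$. It is enough to construct a retraction for $Z=R_{k'/k}V$.

We have $\bar Z=\prod_{i\in I}V_i$, where $I$ is the set of $k$-embeddings of $k'$ in
$\kb$. Let $\cZ_i$ be the set of zero-cycles of degree one on $V_i$ whose sum is the
point of $\Alb^1_{V_i}$ deduced from $a$. It is a torsor under $N(V_i)$. Since $a$ is
rational over $k'$, the group $\Gamma$ acts on $\cZ=\prod\cZ_i$. An element
$z=(z_i)$ of $\cZ$ defines, by external product, a zero-cycle of degree one on
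$\bar Z$, which we still call $z$. We shall prove that for a line bundle $L$ on
$\bar Z$ the line $L(z)$ is canonically independent of $z$.

\smallskip
\par{\it First step. }
Suppose that $z,z'\in\cZ$ differ only in the coordinate $i$. Write the external
product of the other coordinates as $\sum m_yy$, and let
\[
L_i=\bigotimes_y\bigl(L|_{V_i\times\{y\}}\bigr)^{\otimes m_y}.
\]
This is a line bundle on $V_i$, with $L(z)=L_i(z_i)$ and $L(z')=L_i(z'_i)$.
Multiplication by the basis $e(L_i,z_i'-z_i)$ of Lemma~\ref{lem:triv} is an
isomorphism
\[
\theta_i\colon L(z)\to L(z').
\]
For fixed $i$ these isomorphisms are transitive. They are compatible with
isomorphisms and tensor products of line bundles.

\smallskip
\par{\it Second step. }
Let $i\neq j$. We claim that changing first the coordinate $i$ and then the
coordinate $j$ gives the same isomorphism as proceeding in the other order. This is a
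form of Lang's reciprocity law~\cite[VI, \S4]{Lang}. The two isomorphisms differ by a
scalar which depends only on the class of $L$, and is multiplicative in $L$. It is
therefore enough to treat the generators listed in~\S\ref{sub:gen}.

Suppose that $L$ comes from the product of the factors other than $V_i$. Since $z_i$
has degree one, the line $L(z)$ and the bundle $L_j$ do not depend on $z_i$. The
bundle $L_i$ is constant, and $\theta_i$ is the identity. The claim follows in this
case, and likewise when $i$ and $j$ are exchanged.

There remains the case where $L$ is the inverse image of a bundle $\cB=\cB_\varphi$
on $A_i\times A_j$. Write $z_i=\sum n_xx$ and $z_j=\sum m_yy$. The points
$p=\sum n_x\alpha_i(x)$ and $q=\sum m_y\alpha_j(y)$ do not depend on $z\in\cZ$. The
two partial group laws of $\cB$ give an isomorphism
\begin{equation}\label{eq:biext}
L(z)=\bigotimes_{x,y}\cB_{(\alpha_i(x),\alpha_j(y))}^{\otimes n_xm_y}
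\;\simeq\;\cB_{(p,q)} .
\end{equation}
Because these laws commute, it does not matter whether one sums first over $x$ or
over $y$.

Sum first over $y$. This identifies $L_i$ with the inverse image of
$\cB|_{A_i\times\{q\}}$, and the group law of the latter provides a presentation of
$L_i$. By definition, this group law sends $e(L_i,z_i'-z_i)$ to the neutral element.
Hence $\theta_i$ becomes the identity of $\cB_{(p,q)}$ under~\eqref{eq:biext}.
Summing first over $x$, we see that the same holds for $\theta_j$. This proves the
claim.

\smallskip
\par{\it Third step. }
The lines $L(z)$, for $z\in\cZ$, are now identified by a transitive system of
isomorphisms. Let $\Phi(L)$ be their common value. Then $\Phi$ is a tensor functor
from line bundles on $\bar Z$ and their isomorphisms to lines over $\kb$, and
$\Phi(\cO)=\kb$. It sends multiplication by $c\in\kb^*$ to multiplication by $c$,
since our cycles have degree one.

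The construction is canonical and $\cZ$ is stable under $\Gamma$, so $\Phi$ is
compatible with the action of $\Gamma$. In particular, the stabiliser of a prime
divisor $D$ of $\bar Z$ acts semilinearly on $\Phi(\cO(D))$. This action is
continuous, because a cycle $z$ and a vector in $\cO(D)(z)$ are defined over a finite
extension of $k$. By Hilbert's Theorem~90 we can choose bases $v_D$ of these lines
such that $\gamma v_D=v_{\gamma D}$ for all $\gamma\in\Gamma$. Define $v_D$ for all
divisors by tensor product.

For $f\in\kb(Z)^*$, multiplication by $f$ is an isomorphism $\cO(\dv f)\to\cO$. Let
$r(f)\in\kb^*$ be the image of $v_{\dv f}$ in $\Phi(\cO)=\kb$. The map $r$ is an
equivariant homomorphism, and $r(c)=c$ for $c\in\kb^*$.
\end{proof}

\begin{cor}\label{cor:arith}
Let $k'/k$ be a finite extension of $p$-adic fields or of number fields, and $X$ a
projective variety over $k'$. In the second case, assume that the Picard variety of
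$X$ has finite Tate--Shafarevich group. Then $\ob(R_{k'/k}X)=0$ if and only if
$\ob(X)=0$.
\end{cor}

\begin{proof}
Under these hypotheses, $\ob(X)=0$ if and only if $X$ has generic period
one~\cite[Theorems 3.2.1 and 3.3.1]{Wit}. Apply Theorem~\ref{theo:period} and
Lemma~\ref{lem:easy}.
\end{proof}

\section{Units of open subsets}\label{sec:units}

\subsection{}\label{sub:curve}
Let $X$ be the projective curve of genus one over $\IQ$ with affine equation
\[
y^2=-(x^4+1),
\]
and let $E$ be its Jacobian. If $D$ is the divisor of poles of $x$, the map
$p\mapsto[2p-D]$ makes $X$ an $E[2]$-torsor over $E$. Let $\xi\in H^1(\IQ,E[2])$ be
the class of the fibre at the origin. Its image in $H^1(\IQ,E)$ is the class of $X$.

The class $\xi$ is not in the image of the map $H^1(\IQ,E[4])\to H^1(\IQ,E[2])$
induced by multiplication by $2$. Otherwise the class of $X$ would be divisible by
$2$. It would then vanish in the group $H^1(\IR,E)$, which is killed by $2$, whereas
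$X(\IR)=\emptyset$.

\subsection{}\label{sub:tower}
We enlarge $\IQ$ by a tower of function fields, in the manner of Merkurjev. Put
$F_0=\IQ$ and
\[
F_{i+1}=F_i(W_i),\qquad W_i=W(U_i),
\]
where $U_i$ is a dense open subset of $X_{F_i}$ and $W(U_i)$ is the torsor
of~\S\ref{sub:W}. Each $F_i$ is finitely generated over $\IQ$, so $X_{F_i}$ has
countably many open subsets. By a diagonal enumeration we can choose the $U_i$ so
that, for every $i$ and every dense open subset $U$ of $X_{F_i}$, there is an
$m\geq i$ with $U_m=U_{F_m}$. Let $F=\bigcup F_i$.

The $W_i$ are geometrically integral, so $F_i$ is algebraically closed in $F$. For
every $j$, the group $H^1(F,E[2^j])$ is therefore the increasing union of its
subgroups $H^1(F_i,E[2^j])$.

\begin{lemma}\label{lem:embed}
Let $L$ be a complete discretely valued field of characteristic zero such that
$X(L)\neq\emptyset$. Every embedding $F_i\to L$ extends to an embedding $F\to L$.
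\end{lemma}

\begin{proof}
It suffices to extend an embedding $F_m\to L$ to $F_{m+1}$. Since $X$ is smooth and
$L$ is complete, $X(L)$ is infinite. Hence $U_m(L)$ is non-empty, and so is $W_m(L)$.
This last set is an $L$-analytic manifold, and thus a Baire space. There are
countably many proper closed subsets of the $F_m$-variety $W_m$. The $L$-points of
each of them are nowhere dense, since $W_m$ is smooth and geometrically integral. A
point of $W_m(L)$ which avoids them all defines an embedding $F_m(W_m)\to L$.
\end{proof}

\begin{prop}\label{prop:const}
Let $\xi_j\in H^1(F,E[2^j])$, for $j\geq1$, be classes compatible under
multiplication by $2$. Then every $\xi_j$ lies in $H^1(\IQ,E[2^j])$.
\end{prop}

\begin{proof}
Fix $j$ and suppose that $\xi_j\in H^1(F_{i+1},E[2^j])$. By descending induction, it
is enough to show that $\xi_j\in H^1(F_i,E[2^j])$. Write $K=F_i$ and $W=W_i$. Over
$\bar K$ the torsor $W$ is a torus, so $\bar K(W)$ is the function field of a
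projective space $\IP^d_{\bar K}$.

Take a prime divisor of $\IP^d_{\bar K}$, and let $v$ be the discrete valuation which
it induces on $K(W)$. The residue field $\kappa$ of $v$ is finitely generated over
$\IQ$, and the completion of $K(W)$ at $v$ is isomorphic to $\kappa((\pi))$. The
curve $X$ has a point over $L=\kappa(X)((\pi))$. By Lemma~\ref{lem:embed}, the
embedding $K(W)\to L$ extends to $F$. We can therefore restrict \emph{all} the
classes of our sequence to $L$, and then to the inertia group $\hat\IZ(1)$ of $L$.
This gives a homomorphism to the Tate module
\[
\partial\colon\hat\IZ(1)\to T_2E
\]
which commutes with the absolute Galois group of $\kappa(X)$.

The algebraic closure of $\IQ$ in $\kappa(X)$ is a number field $k_1$, and $\partial$
commutes with the absolute Galois group of $k_1$. Choose a prime of $k_1$ of odd norm
$q$ at which $E$ has good reduction. Its Frobenius acts on $\IZ_2(1)$ by $q$. By
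Hasse's theorem, its eigenvalues on $T_2E$ have absolute value $\sqrt q$. Hence
$\partial=0$. The extension $L/\kappa((\pi))$ induces an isomorphism of inertia
groups, so $\xi_j$ is unramified at $v$.

The restriction of $\xi_j$ to $\bar K(W)$ thus defines an abelian covering of
$\IP^d_{\bar K}$ which is unramified in codimension one. Such a covering is trivial,
by Kummer theory and the absence of torsion in $\Pic(\IP^d_{\bar K})$. The
inflation--restriction sequence now shows that $\xi_j$ comes from $H^1(K,E[2^j])$.
\end{proof}

\begin{theorem}\label{theo:units}
For every dense open subset $U$ of $X_F$, the group $\Fb^*$ is a direct factor of the
$\Gal(\Fb/F)$-module $\Fb[U]^*$. However, $\ob(X_F)\neq0$.
\end{theorem}

\begin{proof}
Every $U$ is defined over some $F_i$, and is therefore of the form $(U_m)_F$. Then
$W(U)=(W_m)_F$ has an $F$-point. By~\S\ref{sub:W}, this is the first assertion.

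Suppose that there is a retraction $r\colon\Fb(X)^*\to\Fb^*$. We use it to build a
tower of coverings of $X_F$. The construction is that of~\cite[\S2.3]{CTS}; the link
between the elementary obstruction and divisibility in $H^1(F,E)$ is due to Harari
and Szamuely~\cite{HS}.

The divisor map identifies $\ker r$ with the group of principal divisors on
$X_{\Fb}$. For a power $n$ of $2$, let $\Delta_n$ be the group of divisors $D$ such
that $nD$ is principal. Consider the following quotient of its group algebra:
\[
B_n=\Fb(X)[\Delta_n]\big/\bigl([\dv f]-f\ ;\ f\in\ker r\bigr).
\]
Let $D_1,D_2$ represent a basis of $\Pic(X_{\Fb})[n]$, and write $nD_l=\dv f_l$ with
$f_l\in\ker r$. Then
\[
B_n=\Fb(X)[y_1,y_2]/(y_1^n-f_1,\ y_2^n-f_2).
\]
By Kummer theory, $B_n$ is the maximal unramified abelian extension of $\Fb(X)$ of
exponent $n$.

Since $\ker r$ is Galois stable, $\Gal(\Fb/F)$ acts continuously and semilinearly on
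$B_n$, and the inclusions $B_n\subset B_{2n}$ are equivariant. Galois descent yields
a tower of \'etale coverings
\[
\cdots\to X_4\to X_2\to X_1=X_F\to E_F .
\]
Over $\Fb$, the composite $X_n\to E_F$ is isomorphic to multiplication by $2n$. It is
therefore a torsor under $E[2n]$, and the maps $X_{2n}\to X_n$ are compatible with
multiplication by $2$ from $E[4n]$ to $E[2n]$.

The fibres at the origin give compatible classes $\xi_j\in H^1(F,E[2^j])$, with
$\xi_1=\xi$. By Proposition~\ref{prop:const}, the class $\xi_2$ is a lift of $\xi$ to
$H^1(\IQ,E[4])$. This contradicts~\S\ref{sub:curve}.
\end{proof}

\begin{rem}
Over a $p$-adic field $k$, the elementary obstruction of a variety $X$ vanishes if
and only if $\Br(k)\to\Br(k(X))$ is injective~\cite[Theorem 2.5]{BCS}. Over a general
field this criterion fails even if one imposes it over all finite extensions. Indeed,
Galois cohomology commutes with filtered unions, so the first assertion of
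Theorem~\ref{theo:units} implies that $\Br(F')\to\Br(F'(X))$ is injective for every
finite extension $F'/F$.
\end{rem}

\end{document}
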